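# The exact diameter of randomly twisted hypercubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diameter of the $n$-dimensional random twisted hypercube was known to be $(1+o(1))\,n/\log_2 n$. We show that it equals $\lceil n/\log_2 n\rceil+1$ or $\lceil n/\log_2 n\rceil+2$ with probability $1-e^{-\omega(n)}$, however the two halves are coupled at each step of the construction. The first value is taken for a set of dimensions of density one. We also locate the transition between consecutive values, including its constant: the diameter becomes at most $d$ when $n^{d-1}$ passes $(1+o(1))\,2^n\ln n$.

## 1. Introduction

A *twisted cube* of dimension $0$ is a single vertex. A twisted cube of dimension $n$ is a graph on $\{0,1\}^n$ consisting of two twisted cubes $H_0,H_1$ of dimension $n-1$, placed on the sets $V_i=\{x:x_n=i\}$, and a perfect matching $\sigma$ between $V_0$ and $V_1$. We call $H_0,H_1$ its *halves*.

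In a *random twisted cube* $G_n$, each half is a random twisted cube, and $\sigma$ is uniform and independent of $(H_0,H_1)$. **The joint law of the halves is arbitrary.** This covers independent halves, identical halves (the *duplicube*), and the general model of the source paper [3]. All our estimates are uniform over these laws.

Write $t_n=n/\log_2 n$. *With overwhelming probability* (w.o.p.) means with probability $1-e^{-\omega(n)}$.

### Previous results

- Dudek, Pérez-Giménez, Prałat, Qi, West and Zhu [1] proved that the diameter is $(1+o(1))t_n$ with high probability for independent halves. Zhu [2] gave a deterministic construction with the same asymptotic diameter.
- Benjamini, Dikstein, Gross and Zhukovskii [3] proved that the diameter is $t_n+O(n/\log^2 n)$ for the duplicube, and $O(n\log\log\log n/\log\log n)$ for general couplings.
- Aragão, Collares, Dahia and Marciano [4] subsequently proved that the diameter is $(1+o(1))t_n$ for arbitrary couplings.

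These are the best results I know, recalled without access to the literature. None determines the diameter up to a bounded error, even for independent halves.

### New results

For $c>0$, let
$$d_n(c)=1+\left\lceil \log_n\!\big(c\,2^n\ln n\big)\right\rceil=1+\left\lceil t_n+\frac{\ln\ln n+\ln c}{\ln n}\right\rceil .$$
This is the least integer $d$ with $n^{d-1}\ge c\,2^n\ln n$.

**Theorem 1.** Fix $0<c<1<C$. Every random twisted cube satisfies

(a) $\ \mathbb P\big(\operatorname{diam}G_n>d_n(C)\big)\le 4^{-(C-1-o(1))n}$,

(b) $\ \mathbb P\big(\operatorname{diam}G_n<d_n(c)\big)\le 4^{-(\min\{1-c,\,1/2\}-o(1))n}$.

**Corollary 2.** W.o.p.,
$$\operatorname{diam}G_n\in\{\lceil t_n\rceil+1,\ \lceil t_n\rceil+2\}.$$
Along a set of dimensions of natural density one, the diameter is $\lceil t_n\rceil+1$ w.o.p. Along $n=2^{2^j}$, it is $\lceil t_n\rceil+2$ with probability tending to $1$.

For large $n$, the Moore bound shows that every $n$-regular graph on $2^n$ vertices has diameter at least $\lceil t_n\rceil$. Random twisted cubes are therefore within $2$ of optimal among all such graphs. Theorem 1 leaves a choice between two values only in the critical case, when $2^n\ln n$ is asymptotic to an integer power of $n$.

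The main ingredient is an asymptotically optimal growth estimate at every vertex. Let $S(x,r)$ be the set of vertices at distance exactly $r$ from $x$.

**Theorem 3.** Fix $\gamma\in(0,1)$. W.o.p., all distinct vertices $x,x'$ of $G_n$ and all integers $0\le r\le(1-\gamma)t_n$ satisfy
$$|S(x,r)|\ge(1-\gamma)n^r,\qquad |S(x,r)\cap S(x',r)|\le\gamma n^r. \tag{1}$$

### Method and credit

Section 3 shows that almost all non-backtracking walks of length up to $(1-\delta)t_n$ are unique geodesics. Section 4 passes from most starting vertices to all of them, by cutting a walk at the successive maxima of its edge colours. Sections 5 and 6 count the pairs at distance greater than $d$.

Joining two large balls through the last matching is the strategy of [1, 3, 4], in the tradition of Bollobás and Fernandez de la Vega. Counting distant pairs follows Bollobás's work on the diameter of random graphs. Exposing a random permutation while following a word is a device of Broder and Shamir.

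## 2. Preliminaries

Throughout, $n$ is sufficiently large in terms of the fixed parameters.

**Blocks.** A *level-$k$ block* is the subgraph induced by the $2^k$ vertices with given last $n-k$ coordinates. It is itself a random twisted cube of dimension $k$. There are fewer than $2^{n+1}$ blocks. We never assume independence between disjoint blocks.

**Words.** Give colour $k$ to the matching between the halves of each level-$k$ block. Every vertex meets exactly one edge of each colour in $[n]$, so a walk is specified by its start and a word over $[n]$. For a fixed word, the map from start to end is a bijection.

A word, or the corresponding walk, is *reduced* if consecutive letters differ. The number of reduced words of length $r$ is $\nu_n(r)=n(n-1)^{r-1}$ for $r\ge1$, and $\nu_n(0)=1$. Thus $|S(x,r)|\le\nu_n(r)\le n^r$, and a ball of radius $r$ has at most $(1+2/n)n^r$ vertices.

**Standard inequalities.** Let $\sigma$ be a uniform perfect matching of $K_{M,M}$. A *switch* replaces two of its edges by the other two edges on the same four vertices. Write $\sigma'\sim\sigma$ for the $\binom M2$ resulting matchings.

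**(T1)** (Azuma's inequality for permutations; see [5].) If every switch changes $f$ by at most $\Delta$, then each of $\mathbb P(f\ge\mathbb Ef+t)$ and $\mathbb P(f\le \mathbb Ef-t)$ is at most $\exp(-t^2/(2M\Delta^2))$.

**(T2)** (The spectral gap of random transpositions [6].) For every real function $f$,
$$\operatorname{Var}f\le\frac1{2M}\,\mathbb E\sum_{\sigma'\sim\sigma}(f(\sigma)-f(\sigma'))^2=\frac1M\,\mathbb E\sum_{\sigma'\sim\sigma}(f(\sigma)-f(\sigma'))_+^2 .$$

**(T3)** (Chernoff's bound.) Suppose each of at most $m$ trials fails with probability at most $\eta$, conditionally on the earlier trials. For $\theta\ge\eta$, the probability of at least $\theta m$ failures is at most $(e\eta/\theta)^{\theta m}$.

**Lemma 4.** If $\Gamma\subseteq E(K_{m,m})$ has maximum degree at most $m/2$, then a uniform perfect matching avoids $\Gamma$ with probability at most $\exp(-(1-o(1))|\Gamma|/m)$, as $m\to\infty$.

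*Proof.* Put $\psi(r)=\ln(r!)/r$. Brégman's theorem [7] says that a balanced bipartite graph with degrees $r_u$ on one side has at most $\exp\sum_u\psi(r_u)$ perfect matchings. The probability in question is therefore at most
$$\exp\sum_u\big(\psi(m-\deg_\Gamma u)-\psi(m)\big).$$
By Stirling's formula, for $m/2\le r<m$,
$$\psi(r+1)-\psi(r)=\frac{\ln(r+1)-\psi(r)}{r+1}\ge\frac{1-o(1)}m .$$
Summing these increments proves the lemma. ∎

## 3. Growth from most vertices

Call a walk *rigid* if it is the unique shortest walk between its ends. Rigid walks are paths, and their subwalks are rigid. Walks of length at most $1$ are rigid.

Consider a twisted cube of dimension $k$, and let $H$ be the disjoint union of its halves. Deleting the steps of colour $k$ splits a walk into *pieces* $P_0,\dots,P_m$, which may be single vertices. The walk is *piecewise rigid* if it is reduced and every piece is rigid in $H$. Every rigid walk is piecewise rigid. A walk is *critical* if it is piecewise rigid but not rigid.

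**Lemma 5.** Let $k$ be large and $2\le\ell\le k$. Fix the halves and choose the matching uniformly. Let $\kappa$ be the proportion of critical walks among all $2^kk^\ell$ walks of length $\ell$. Then
$$\mathbb P\big(\kappa>12\ell^3k^\ell2^{-k}+2^{-k/4}\big)\le\exp\big(-2^{k/2}/(256k^2)\big).$$

*Proof.* Put $M=2^{k-1}$. Fix a start and a reduced word of length $\ell$. Follow the resulting walk $P$, revealing matching edges as needed. Call two pieces *close* if their distance in $H$ is at most $\ell$. We bound the probability that $P$ is critical in two cases.

*Case 1: $P$ is piecewise rigid and has two close pieces.* Then for some $1\le i\le\ell$, the pieces $P_0,\dots,P_{i-1}$ are disjoint paths and $P_i$ is close to one of them.

Condition on such $P_0,\dots,P_{i-1}$. The matching edge at the end of $P_{i-1}$ is still unrevealed. This is clear for $i=1$. For $i\ge2$, the path $P_{i-1}$ has positive length because the word is reduced, and only its first vertex meets a revealed edge. Hence the start of $P_i$ is uniform among at least $M-\ell$ vertices.

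At most $\ell k^\ell$ vertices lie within $H$-distance $\ell$ of the earlier pieces. Each of the at most $\ell$ vertices of $P_i$ is an injective function of its start. Summing over $i$, Case 1 has probability at most $\ell^3k^\ell/(M-\ell)$.

*Case 2: $P$ is piecewise rigid and has no two close pieces.* Condition on $P$. Let $e_1,\dots,e_m$ be its matching edges, in order, and put $H'=H+\{e_1,\dots,e_m\}$.

We claim that $P$ is rigid in $H'$. Let $P'$ be a shortest path in $H'$ with the same ends. Each piece of $P'$ has length at most $\ell$ and has both ends on $P$, so these ends lie in the same piece of $P$. The edge $e_i$ joins $P_{i-1}$ to $P_i$, and $P'$ repeats no edge. Thus $P'$ traverses $e_1,\dots,e_m$ in order, and its pieces have the same ends as those of $P$. Rigidity of the pieces gives $P'=P$.

Consequently, if $P$ is critical, its ends are joined by a path of length at most $\ell$ that uses an edge outside $H'$. There are at most $2k^\ell$ choices for the word of this path, and at most $\ell$ choices for the index $j$ of its last step outside $H'$. These choices determine the vertex $z$ reached at step $j$, by reading the word backwards in $H'$ from the end of $P$.

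Now follow the first $j-1$ letters from the start of $P$. Since a path repeats no edge, step $j$ must use a still unrevealed edge and arrive at $z$. This has probability at most $1/(M-2\ell)$.

Combining the two cases,
$$\mathbb E\kappa\le\frac{(\ell^3+2\ell)k^\ell}{M-2\ell}\le12\ell^3k^\ell2^{-k}.$$

*Concentration.* At most $\sum_{j\le \ell}2jk^{j-1}\le2\ell k^\ell$ walks of length at most $\ell$ use a given edge. A switch therefore creates or destroys at most $8\ell k^\ell$ such walks in total. This bounds the change in the number of piecewise rigid walks of length $\ell$.

It also bounds the change in the number of rigid walks of length $\ell$. Indeed, whether an ordered pair is joined by such a walk depends only on the set of walks of length at most $\ell$ joining that pair.

The number of critical walks is the difference of these two counts. Hence a switch changes $\kappa$ by at most $16k2^{-k}$, and (T1) completes the proof. ∎

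Call an $n$-dimensional twisted cube *$\delta$-good* if all but a proportion $n^{-1/4}$ of its vertices $y$ satisfy
$$|S(y,b)|\ge(1-n^{-1/4})\,\nu_n(b)\qquad\text{for all }0\le b\le(1-\delta)t_n. \tag{2}$$

**Proposition 6.** For fixed $\delta\in(0,1)$, the graph $G_n$ is $\delta$-good with probability at least $1-e^{-n^2}$.

*Proof.* Put $\ell_k=\lfloor(1-\delta/2)k/\log_2n\rfloor$, so that $k^{\ell_k}\le2^{(1-\delta/2)k}$ for $k\le n$. By Lemma 5 and a union bound, the following holds with probability at least $1-e^{-n^2}$:

> In every block of level $k>n^{1/5}$, and for every $2\le\ell\le\ell_k$, the proportion of critical walks of length $\ell$ is at most $n^{-4}$.

Fix a graph with this property. Take a uniformly random walk of length $R=\lfloor(1-\delta)t_n\rfloor$ from a uniformly random vertex. Consider three events.

1. *Two consecutive letters are both at most $n^{1/5}$.* This has probability at most $n\cdot n^{-8/5}=n^{-3/5}$.

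2. *For some $k>n^{1/5}$, more than $\ell_k$ consecutive letters are at most $k$.* This is impossible for $k\ge(1-\delta/2)n$, since then $\ell_k\ge R$. Each other $k$ contributes at most $n(1-\delta/2)^{\ell_k}$, where $\ell_k\ge n^{1/6}$. The total probability is $o(1/n)$.

3. *For some $k>n^{1/5}$, a subwalk of length $2\le\ell\le\ell_k$ lies in a level-$k$ block and is critical there.* A subwalk with given position and length is uniform among all walks of that length. A union bound over the position, $\ell$ and $k$ gives probability at most $n^3\cdot n^{-4}$.

Suppose the walk is reduced but not rigid. Choose the least $k$ such that some subwalk lies in a level-$k$ block and is not rigid there. That subwalk has length at least $2$, and it is critical by minimality of $k$. So one of the three events occurs.

The walk is reduced with probability at least $1-R/n=1-o(1)$. It follows that at most a proportion $n^{-1/2}$ of the reduced walks of length $R$ are not rigid. By Markov's inequality, for all but a proportion $n^{-1/4}$ of the vertices $y$, at least a proportion $1-n^{-1/4}$ of the reduced walks of length $R$ from $y$ are rigid.

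Taking prefixes gives the same statement for every length $b\le R$. Distinct rigid walks of length $b$ from $y$ end at distinct vertices of $S(y,b)$, which proves (2). ∎

## 4. Growth from every vertex: proof of Theorem 3

It suffices to prove (1) w.o.p. for a fixed pair $A=\{x,x'\}$, since there are fewer than $4^n$ pairs. Let $k^*$ be the level of the smallest block containing $A$. Put
$$\delta=\gamma/8,\qquad \eta=n^{-1/5},\qquad L_k=\Big\lfloor\frac{(1-\delta)k}{\log_2n}\Big\rfloor,\qquad K=\{k:\delta n<k\le n,\ k\ne k^*\}.$$
Write $Q^k(s)$ for the level-$k$ block containing $s$.

### Step 1: constructing walks with distinct ends

For each block $Q$ meeting $A$, we construct a family $\mathcal P_Q$ of walks in $Q$. These walks start in $A$, have pairwise distinct ends, and have length at most $L_k$, where $k$ is the level of $Q$. The family depends only on the graph inside $Q$.

At level $0$, take the walk of length zero. At a positive level $k\notin K$, take the union of the families of those halves that meet $A$.

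At a level $k\in K$, exactly one half $Q'$ meets $A$. Call the other half $Q''$. Start with $\mathcal P_Q=\mathcal P_{Q'}$ and an empty set $U\subseteq Q''$. Process the walks $P\in\mathcal P_{Q'}$ of length less than $L_k$ in lexicographic order, as follows.

Let $a$ be the length of $P$, and reveal the matching partner $y\in Q''$ of its end. Say that $P$ *succeeds at level $k$* if
$$|S_{Q''}(y,b)\setminus U|\ge(1-\eta)\,\nu_{k-1}(b)\qquad\text{for all }0\le b<L_k. \tag{3}$$
Otherwise it *fails*. If it succeeds, consider every $z\in Q''\setminus U$ within $Q''$-distance $L_k-1-a$ of $y$. For each such $z$, add to $\mathcal P_Q$ the walk consisting of $P$, the matching edge, and the lexicographically first geodesic in $Q''$ from $y$ to $z$. Then add all these vertices $z$ to $U$.

The required properties are preserved. Let $\mathcal P$ be the family obtained at level $n$.

### Step 2: failures are rare

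At level $k\in K$, both $|U|$ and the number of revealed edges are always at most
$$2\sum_{j\le L_k}n^j\le4\cdot2^{(1-\delta)k}.$$
Condition on $Q'$, on $Q''$, and on the edges revealed so far at this level. Suppose that $Q''$ is $\delta$-good. Since $L_k-1\le(1-\delta)t_{k-1}$, goodness covers all radii in (3).

For each $b$ we have
$$\sum_{y\in Q''}|S_{Q''}(y,b)\cap U|\le|U|\,\nu_{k-1}(b).$$
Thus at most $n^2|U|$ vertices $y$ have $|S_{Q''}(y,b)\cap U|>\nu_{k-1}(b)/n$ for some $b<L_k$. Any other vertex that satisfies (2) in $Q''$ also satisfies (3), because $(k-1)^{-1/4}+1/n\le\eta$.

The processed walks have distinct ends, so the next partner is uniform among the unmatched vertices of $Q''$. The conditional probability of failure is therefore at most
$$\frac{(k-1)^{-1/4}2^{k-1}+4n^22^{(1-\delta)k}}{2^{k-1}-4\cdot2^{(1-\delta)k}}\le\eta. \tag{4}$$

For $s\in A$, let $N_s(k,a)$ be the number of walks from $s$ of length $a$ that fail at level $k$. We claim that w.o.p., for both $s\in A$ and all $k\in K$,
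$$\sum_{j\in K}N_s(j,0)\le\delta n,\qquad N_s(k,1)\le\delta(k-1),\qquad N_s(k,a)\le n^{-1/10}(k-1)^a\quad(a\ge2). \tag{5}$$

By Proposition 6, w.o.p. all blocks of level at least $\delta n-1$ are $\delta$-good. It therefore suffices to prove (5) when a failure is counted only if the corresponding $Q''$ is $\delta$-good. With this convention, the bound (4) holds for all choices of the halves.

For fixed $s,k,a$ there are at most $(k-1)^a$ trials. By (T3), the second inequality in (5) fails with probability at most $(e\eta/\delta)^{\delta(k-1)}$. The third fails with probability at most $(en^{-1/10})^{n^{-1/10}(k-1)^2}$.

For the first inequality, expose the nested graphs $Q^0(s),Q^1(s),\dots$ in order. The two halves of $Q^j(s)$ determine all earlier trials for $s$, and the matching of $Q^j(s)$ is independent of these halves. Hence (4) and (T3) bound the failure probability by $(e\eta/\delta)^{\delta n}$.

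All three bounds are $e^{-\omega(n)}$, so a union bound proves (5).

### Step 3: counting the walks

Fix a graph satisfying (5), a source $s\in A$, and $1\le r\le(1-2\delta)t_n$. Identify words with walks from $s$, and let $W$ be uniform in $[n]^r$. We show that
$$\mathbb P(W\notin\mathcal P)\le3\delta. \tag{6}$$

Call $W$ *regular* if the following hold.

1. We have $W_1>\delta n$, the word is reduced, and no letter equals $k^*$.
2. No letter equals the maximum of the preceding letters.
3. For every $k\in K$, every prefix with all letters at most $k$ has length at most $L_k$.

The first two conditions fail with total probability at most $\delta+3r/n$. The third is automatic for $k\ge(1-\delta)n$, since then $L_k\ge r$. For each other $k\in K$, it fails with probability at most $(1-\delta)^{L_k}=e^{-\Omega(n/\log n)}$. Thus $W$ is regular with probability at least $1-\delta-o(1)$.

A position is a *record* if its letter exceeds all earlier letters. Cutting a regular word at its records gives
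$$W=k_1v_1\,k_2v_2\cdots k_mv_m,$$
where $k_1<\dots<k_m$ lie in $K$ and each $v_j$ is a possibly empty reduced word over $[k_j-1]$.

Suppose $W$ is regular and $W\notin\mathcal P$. Take the least $j$ such that $k_1v_1\cdots k_jv_j\notin\mathcal P_{Q^{k_j}(s)}$, and write this prefix as $u\,k\,v$, with $k=k_j$ and $v=v_j$. Then $u\in\mathcal P_{Q^{k-1}(s)}$ and $|u|+1+|v|\le L_k$. So $u$ was processed at level $k$, and there are two possibilities.

*The walk $u$ failed at level $k$.* By (5) and the inequality $\sum_{k\le n}(k-1)^a\le n^{a+1}/(a+1)$, the probability that $W$ has such a prefix $uk$ is at most
$$\sum_{a<r}\sum_{k\in K}\frac{N_s(k,a)}{n^{a+1}}\le\delta+\frac\delta2+n^{-1/10}\sum_{2\le a<r}\frac1{a+1}=\frac{3\delta}2+o(1).$$

*The walk $u$ succeeded, but its extension by $kv$ was not added.* By (3), for each $b\le L_k-1-|u|$, at most $\eta(k-1)^b$ reduced words of length $b$ are omitted in this way. Condition on $W$ up to a record with letter $k$, and on the length $b$ of the maximal run of letters below $k$ that follows it. That run is then uniform in $[k-1]^b$. Position $i$ is a record with probability at most $1/i$, so this possibility has probability at most $\eta\sum_{i\le r}1/i=o(1)$.

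Altogether $\mathbb P(W\notin\mathcal P)\le5\delta/2+o(1)$, which proves (6).

Thus $\mathcal P$ contains at least $(1-3\delta)n^r$ walks of length $r$ from each of $x$ and $x'$, and all their ends are distinct. For each source, at most $2n^{r-1}$ of its walks end at distance less than $r$ from it. Hence $S(x,r)$ and $S(x',r)$ contain disjoint subsets, each of size at least $(1-4\delta)n^r$.

Both spheres have size at most $n^r$, so their intersection has size at most $8\delta n^r=\gamma n^r$. The case $r=0$ is trivial. This proves Theorem 3. ∎

## 5. The upper bound

From now on, $d$ is an integer with $d=t_n+O(1)$. Put
$$M=2^{n-1},\qquad\lambda=\frac{d\,n^{d-1}}M.$$
Since $d\ln n=(1+o(1))\ln M$, we have
$$\lambda=(2+o(1))\,\frac{n^{d-1}}{2^n\ln n}\,\ln M. \tag{7}$$
A pair $(x,y)\in V_0\times V_1$ is *far* if its distance in $G_n$ exceeds $d$. Let $X$ be the number of far pairs.

**Lemma 7.** Fix $\gamma\in(0,1/100)$, and fix halves $H_0,H_1$ that satisfy the conclusion of Theorem 3 in dimension $n-1$. For distinct pairs $\pi,\pi'\in V_0\times V_1$ and any matching $F$ of at most $2d$ edges between $V_0$ and $V_1$,
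$$\mathbb P(\pi\text{ is far})\le e^{-(1-7\gamma)\lambda},\qquad \mathbb P(\pi,\pi'\text{ are far}\mid F\subseteq\sigma)\le e^{-(2-14\gamma)\lambda}.$$

*Proof.* Let $I$ be the set of integers in $[2\gamma d,\ d-1-2\gamma d]$. For $\pi=(x,y)$, define the disjoint union of rectangles
$$\Gamma_\pi=\bigcup_{a\in I}S_{H_0}(x,a)\times S_{H_1}(y,d-1-a).$$
If $\pi$ is far, then $\sigma$ avoids $\Gamma_\pi$. All the radii are at most $(1-2\gamma)d\le(1-\gamma)t_{n-1}$. Also $(n-1)^{d-1}=(1-o(1))n^{d-1}$. Therefore
$$|\Gamma_\pi|\ge|I|(1-\gamma)^2(n-1)^{d-1}\ge(1-6\gamma-o(1))\lambda M.$$
The maximum degree of $\Gamma_\pi$ is at most $n^{(1-2\gamma)d}=M^{1-2\gamma+o(1)}$. Lemma 4 gives the first inequality.

For the second, compare rectangle $a$ of $\Gamma_\pi$ with rectangle $a'$ of $\Gamma_{\pi'}$. If $a=a'$, they share at most $\gamma n^{d-1}$ elements by (1), because $\pi$ and $\pi'$ differ in some coordinate. If $a\ne a'$, they share at most
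$$n^{\min(a,a')}\,n^{d-1-\max(a,a')}=n^{d-1-|a-a'|}$$
elements. Hence $|\Gamma_\pi\cap\Gamma_{\pi'}|\le(\gamma+o(1))\lambda M$, and
$$|\Gamma_\pi\cup\Gamma_{\pi'}|\ge(2-13\gamma-o(1))\lambda M.$$
Deleting the at most $4d$ vertices of $F$ removes at most $M^{1-2\gamma+o(1)}$ of these edges. This is $o(\lambda M)$, since $\lambda M=M^{1+o(1)}$. Apply Lemma 4 to the uniform matching on the remaining vertices. ∎

**Proof of Theorem 1(a).** Take $d=d_n(C)$. By (7), $\lambda\ge(2C-o(1))\ln M$. Theorem 3, applied to each half, and Lemma 7 give
$$\mathbb P(X>0)\le e^{-\omega(n)}+M^2e^{-(1-7\gamma)\lambda}.$$
Since $\gamma$ can be arbitrarily small, $\mathbb P(X>0)\le4^{-(C-1-o(1))n}$.

Put $m=n-\lceil\sqrt n\rceil$, and apply this estimate to each of the $2^{o(n)}$ blocks of level $k\in[m,n]$. With probability at least $1-4^{-(C-1-o(1))n}$, in every such block, any two vertices in opposite halves are within distance $d_k(C)$.

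The function $k\mapsto\log_k(C2^k\ln k)$ has derivative $(1+o(1))/\log_2k$. So $d_k(C)\le d_n(C)$ for $m\le k\le n$, and $d_m(C)+1\le d_n(C)$.

Now take any two vertices. If their smallest common block has level $k\ge m$, their distance is at most $d_k(C)$. Otherwise they lie in the same half of a level-$m$ block. Moving one of them along its edge of colour $m$ shows that their distance is at most $1+d_m(C)$. In both cases it is at most $d_n(C)$. ∎

## 6. The lower bound

In this section we also assume that
$$n^{d-1}\le2^n\ln n. \tag{8}$$
Let $\phi_i$ be the proportion of ordered pairs of vertices of $H_i$ whose distance in $H_i$ is at least $d$.

**Lemma 8.** For any fixed halves, $\ \mathbb EX\ge\phi_0\phi_1M^2e^{-(1+o(1))\lambda}$.

*Proof.* Fix $(x,y)\in V_0\times V_1$ and put $h=\lfloor(d-1)/2\rfloor$. In stage $a=0,1,\dots,h$, reveal one at a time the still unknown matching edges at vertices whose distance from $\{x,y\}$ in $G_n$ is exactly $a$. These vertices are determined by the earlier stages, and there are at most $2n^a$ of them. In total, at most $4n^h=o(M)$ edges are revealed.

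The *current graph* consists of the halves and the revealed edges. Say that the process *survives* as long as the current distance from $x$ to $y$ exceeds $d$. Every edge of an $x$–$y$ path of length at most $d$ has an endpoint within distance $h$ of $\{x,y\}$. So survival through stage $h$ implies that $(x,y)$ is far.

For $z\in V_i$, let $f(z)$ be the proportion of $V_i$ at $H_i$-distance at least $d$ from $z$. The process survives stage $0$ if the partner of $x$ is at $H_1$-distance at least $d$ from $y$, and the partner of $y$ is at $H_0$-distance at least $d$ from $x$. This has probability at least $f(x)f(y)$.

Suppose the process has survived so far, and we reveal the partner $z$ of a vertex $u$ in stage $a\ge1$. By symmetry, assume that $\operatorname{dist}(x,u)=a$ in the current graph. Then $\operatorname{dist}(u,y)\ge d+1-a$. The new edge can create an $x$–$y$ path of length at most $d$ only if, in the current graph,
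$$\operatorname{dist}(z,y)\le d-1-a\qquad\text{or}\qquad\operatorname{dist}(x,z)\le a-2.$$
Since $a\le d-1-a$, this has conditional probability at most
$$q_a=(1+o(1))\,n^{d-1-a}/M.$$
By (8), $q_a=O(\ln n/n)$ uniformly in $a\ge1$. The conditional probability of surviving stages $1,\dots,h$ is thus at least
$$\prod_{a=1}^h(1-q_a)^{2n^a}\ge\exp\Big(-(1+o(1))\frac{2h\,n^{d-1}}M\Big)\ge e^{-(1+o(1))\lambda}.$$
Summing over $x$ and $y$ completes the proof. ∎

### The effect of a switch

Let $T$ be the number of ordered pairs of words with total length at most $d-1$. Then
$$T=\sum_{j<d}(j+1)n^j\le2\lambda M.$$
For vertices $s,t$, let $Z_{s,t}$ count the far pairs $(x,y)$ with $\operatorname{dist}(x,s)+\operatorname{dist}(t,y)\le d-1$. Counting words gives
$$Z_{s,t}\le T,\qquad\sum_{s,t}Z_{s,t}\le TX. \tag{9}$$

Let $\sigma'$ arise from $\sigma$ by switching the edges $e$ and $e'$. Suppose $(x,y)$ is far for $\sigma$ but not for $\sigma'$. A shortest $x$–$y$ path for $\sigma'$ must use a new edge. Let $s$ and $t$ be its first and last vertices in $e\cup e'$.

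The portions before $s$ and after $t$ lie in the old graph and have total length at most $d-1$. Moreover, $\{s,t\}$ is neither $e$ nor $e'$, since otherwise $(x,y)$ would not have been far. Hence
$$(X(\sigma)-X(\sigma'))_+\le\sum_{(s,t)\in(e\times e')\cup(e'\times e)}Z_{s,t}(\sigma). \tag{10}$$

This sum has eight terms. By (9) and symmetry, a switch changes $X$ by at most $16\lambda M$. For fixed halves, (T1) therefore gives
$$\mathbb P\big(X\le\tfrac12\mathbb EX\big)\le\exp\Big(-\frac{(\mathbb EX)^2}{2048\,\lambda^2M^3}\Big). \tag{11}$$

**Lemma 9.** W.o.p., $\phi_0,\phi_1\ge1/200$.

*Proof.* Condition on the two halves of $H_i$. Apply Lemma 8 and (11) to $H_i$, with $(n-1,d-1)$ in place of $(n,d)$. These parameters satisfy (8).

Balls of radius $d-2$ have at most $2n^{d-2}=o(M)$ vertices, so the two proportions appearing in Lemma 8 are now $1-o(1)$. The new value of $\lambda$ is at most
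$$\frac{d\,n^{d-2}}{2^{n-2}}\le\frac{4d\ln n}n=4\ln2+o(1).$$
Since $4\ln 2<3$, the expected number of pairs in opposite halves of $H_i$ at distance at least $d$ is at least $e^{-3}(M/2)^2$. By (11), with probability $1-e^{-\Omega(M)}$ there are at least $e^{-3}M^2/8>M^2/200$ such pairs. Take a union bound over $i=0,1$. ∎

**Lemma 10.** For fixed halves as in Lemma 7,
$$\operatorname{Var}X\le16\lambda\,\mathbb EX+128\lambda^2M^3e^{-(2-14\gamma)\lambda}.$$

*Proof.* Given $\sigma$, an ordered pair $(s,t)$ occurs in (10) for at most one switch. By (T2) and Cauchy–Schwarz,
$$\operatorname{Var}X\le\frac8M\sum_{s,t}\mathbb EZ_{s,t}^2. \tag{12}$$

Fix $s$ and $t$. Every pair counted by $Z_{s,t}$ is reached from $(s,t)$ by one of the $T$ pairs of words. So $Z_{s,t}(Z_{s,t}-1)$ is at most the number of ordered choices of two such pairs of words that lead to distinct far pairs.

For each of the $T^2$ choices, follow the four walks. This reveals a matching $F$ of at most $2d$ edges and determines the two pairs of ends. Conditionally on this exploration, $\sigma$ is uniform among the perfect matchings containing $F$. Lemma 7 gives
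$$\mathbb E\,Z_{s,t}(Z_{s,t}-1)\le T^2e^{-(2-14\gamma)\lambda}.$$
Together with (9), this yields
$$\sum_{s,t}\mathbb EZ_{s,t}^2\le T\,\mathbb EX+4M^2T^2e^{-(2-14\gamma)\lambda}.$$
Substitute into (12) and use $T\le2\lambda M$. ∎

**Proof of Theorem 1(b).** Take $d=d_n(c)-1$. Then $n^{d-1}<c\,2^n\ln n$, so (8) holds and (7) gives $\lambda\le(2c+o(1))\ln M$.

Fix a small $\gamma>0$. By Theorem 3 and Lemma 9, w.o.p. the halves satisfy the hypothesis of Lemma 7 and $\phi_0,\phi_1\ge1/200$. Condition on such halves. Lemma 8 gives
$$\mathbb EX\ge M^{2-o(1)}e^{-\lambda}\ge M^{2(1-c)-o(1)}.$$
By Chebyshev's inequality and Lemma 10,
$$\mathbb P(X=0)\le\frac{16\lambda}{\mathbb EX}+M^{-1+o(1)}e^{14\gamma\lambda}\le M^{-2(1-c)+o(1)}+M^{-1+28\gamma+o(1)}.$$
If $X>0$, the diameter is at least $d+1=d_n(c)$. Since $\gamma$ can be arbitrarily small, the result follows. ∎

## 7. Proof of Corollary 2

For every fixed $C>1$ and all large $n$, we have $d_n(C)\le\lceil t_n\rceil+2$. Since $C$ is arbitrary, Theorem 1(a) shows that $\operatorname{diam}G_n\le\lceil t_n\rceil+2$ w.o.p.

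For the lower bound, take $d=\lceil t_n\rceil$. Then $n^{d-1}<2^n$, so (8) holds and $\lambda\le2d=o(n)$. By Lemmas 8 and 9, w.o.p. the halves satisfy $\mathbb E[X\mid H_0,H_1]\ge M^{2-o(1)}$. For such halves, (11) bounds the probability of $X=0$ by $\exp(-M^{1-o(1)})$. Thus $\operatorname{diam}G_n\ge\lceil t_n\rceil+1$ w.o.p.

Next, consider the dimensions satisfying
$$\lceil t_n\rceil-t_n\ge\frac{2\ln\ln n}{\ln n}. \tag{13}$$
Along these dimensions, $d_n(C)=\lceil t_n\rceil+1$ for every fixed $C$ and all large $n$. So the diameter equals $\lceil t_n\rceil+1$ w.o.p.

Fejér's theorem [8] states that $(g(n))$ is equidistributed modulo $1$ if $g'(x)$ is eventually monotone, $g'(x)\to0$ and $x|g'(x)|\to\infty$. It applies to $g(x)=x/\log_2x$. Hence (13) holds on a set of natural density one.

Finally, if $n=2^{2^j}$, then $t_n$ is an integer, and $d_n(1/2)=d_n(2)=t_n+2$ for large $j$. Theorem 1 gives the last assertion. ∎

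## References

1. A. Dudek, X. Pérez-Giménez, P. Prałat, H. Qi, D. West, X. Zhu, *Randomly twisted hypercubes*, European J. Combin. 70 (2018).
2. X. Zhu, *A hypercube variant with small diameter*, J. Graph Theory 85 (2017).
3. I. Benjamini, Y. Dikstein, R. Gross, M. Zhukovskii, *Randomly twisted hypercubes – between structure and randomness*, arXiv:2211.06988.
4. L. Aragão, M. Collares, G. Dahia, J. P. Marciano, *The diameter of randomly twisted hypercubes*, European J. Combin. (preprint 2023).
5. C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics, 1989.
6. P. Diaconis, M. Shahshahani, *Generating a random permutation with random transpositions*, Z. Wahrsch. Verw. Gebiete 57 (1981).
7. L. M. Brégman, *Some properties of nonnegative matrices and their permanents*, Soviet Math. Dokl. 14 (1973).
8. L. Kuipers, H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974, Chapter 1.
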